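\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Equation}{}[section]
\newtheorem{theorem}[Equation]{Theorem}
\newtheorem{proposition}[Equation]{Proposition}
\newtheorem{lemma}[Equation]{Lemma}
\newtheorem{corollary}[Equation]{Corollary}
\newtheorem{definition}[Equation]{Definition}
\newtheorem{remark}[Equation]{Remark}

\def\Ker{\operatorname{Ker}}
\def\Sign{\operatorname{Sign}}
\def\Diff{\operatorname{Diff}}
\def\id{\operatorname{id}}
\def\maC{\mathcal{C}}
\def\maF{\mathcal{F}}
\def\maG{\mathcal{G}}
\def\maN{\mathcal{N}}
\def\maS{\mathcal{S}}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\hE{\widehat{E}}

\begin{document}

\title[A converse to the foliated Novikov conjecture]{Leafwise homotopies and higher signatures\\
A converse to the Novikov conjecture for foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}


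\maketitle
\tableofcontents

\section{Introduction}

This paper is about the existence of leafwise homotopy equivalences. Index theory on foliations produces characteristic numbers which such equivalences preserve, and the Novikov conjecture for foliations predicts a list of them, the higher signatures. We prove that, stably, no other number linear in the Hirzebruch $L$-class can be added to this list. To do so we construct, from an arbitrary smooth oriented foliation with leaves of large dimension, leafwise homotopy equivalent smooth foliations with a prescribed change of $L$-class.

Let $V$ be a closed oriented $n$-manifold, and let $\maF$ be a smooth oriented foliation of $V$ of dimension $p$ and codimension $q$. Let $\maG$ be the monodromy groupoid and $h:V\to B\maG$ the classifying map. Homology and cohomology have rational coefficients throughout. For an oriented leafwise homotopy equivalence $f:(V',\maF')\to (V,\maF)$ of closed foliated manifolds, we set
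$$
\Delta(f):=f_*\big(L(V')\cap [V']\big)-L(V)\cap [V]\quad\in\quad \bigoplus_{k\geq 1}H_{n-4k}(V).
$$
The conjecture of Baum and Connes \cite{BC} is that $h_*\Delta(f)=0$. In other words, the number
$$
\Sign_x(V):=\langle L(V)\cup x,[V]\rangle
$$
should equal $\Sign_{f^*x}(V')$ whenever $x$ is pulled back from $B\maG$. One may equally use $L(T\maF)$ here, because the normal bundle of $\maF$ comes from $B\maG$. The main tool is the invariance of the signature class in the $K$-theory of the $C^*$-algebra of $\maG$ \cite{KM,HS}. Benameur and Roy \cite{BR} obtain this invariance from an explicit homotopy equivalence of the leafwise de Rham Hilbert-Poincar\'e complexes. It implies the conjecture when the assembly map is rationally injective.

For a foliation with a single leaf, there is no further rational constraint on $\Delta(f)$. This goes back to Browder, Novikov and Kahn \cite{Kahn}. In the form given by Davis \cite{Davis}, it says that for $n\geq5$ every class in $\Ker h_*$ of degree $n-4k<n$ has a non-zero multiple of the form $\Delta(f)$. For fibre bundles, one combines surgery with the comparison between block bundles and bundles due to Burghelea and Lashof \cite{BL}; see \cite{KKRW,Frenck} for bundles over spheres with prescribed Pontryagin numbers. Attie and Cappell \cite{AC} have developed a surgery theory for foliations modelled on blocked surgery, which will not be used here. Three obstacles stand between the classical arguments and a general foliation:
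\begin{enumerate}
\item Surgery on $V$ forgets the foliation. Surgery on the leaves has to depend smoothly on the transverse coordinates, so a block family is not enough.
\item The leaves are non-compact, may be dense, and change their topology along a transversal. There is therefore no bundle of manifolds to which the known results apply.
\item A class may die in $B\maG$ only because of vanishing cycles. The family of universal covers of the leaves is then not Hausdorff.
\end{enumerate}

Our main result overcomes these obstacles with no assumption on the holonomy, on the topology of the leaves or on the groupoid.

\begin{theorem}\label{main}
Let $j\equiv n \pmod 4$, and assume that $p\geq 4j+3q+40$. Let $z\in H_j(V)$ satisfy $h_*z=0$. Then there is an integer $m>0$ such that, for every $k\in\Z$, there are a closed smoothly foliated manifold $(V_k,\maF_k)$ and an oriented leafwise homotopy equivalence $f_k:(V_k,\maF_k)\to(V,\maF)$ with
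$$
\Delta(f_k)=km\,z.
$$
\end{theorem}

The inequality can always be achieved by multiplying the leaves by $\C P^{2N}$, which changes neither $B\maG$ nor the numbers $\Sign_x$. We say that $\Sign_x$ is {\em stably invariant} if
$$
\Sign_{f^*(x\times 1)}(V')=\Sign_x(V)
$$
for every $N\geq 0$ and every oriented leafwise homotopy equivalence $f:V'\to V\times \C P^{2N}$.

\begin{corollary}\label{converse}
Let $(V,\maF)$ be any smooth oriented foliation of a closed oriented $n$-manifold, and let $x\in H^j(V)$ with $j\equiv n\pmod 4$. If $\Sign_x$ is stably invariant, then $x\in h^*H^j(B\maG)$. When $p\geq 4j+3q+40$, invariance for $N=0$ already implies this conclusion.
\end{corollary}

Thus the conjecture of Baum and Connes is sharp for every foliation. When the assembly map is rationally injective, the stably invariant numbers $\Sign_x$ are exactly the higher signatures, and all of them are determined by the signature of the Hilbert-Poincar\'e complex. We do not prove the Novikov conjecture itself. Nor do we decide whether Theorem \ref{main} holds without stabilization for degrees $j$ comparable to $p$. Some restriction on the dimensions is necessary, see Remark \ref{S2}.

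The idea of the proof is as follows. A null-bordism of $z$ in $B\maG$ gives a family of simply connected manifolds over a base $B$, namely universal covers of leaves. We replace this family by a submersion with simply connected fibres whose compact parts embed in $V$, the fibres going into leaves. We then do compactly supported surgery along the fibres. The submersion is not a bundle, but it is an open subset of a product. A local-to-global argument shows that the relevant part of its surgery obstruction can be computed in the product.

Section \ref{review} sets up the structure spaces and recalls what is known for a single fibre. In Section \ref{submersions} we prove the surgery theorem for submersions. Section \ref{foliations} contains the construction of the submersion and the proofs of Theorem \ref{main} and of its consequences.

\section{Review of structure spaces}\label{review}

We collect here the results from surgery and concordance theory that we need, in a form suited to families with compact supports.

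Let $W_0\subset \R^l$ be a simply connected manifold of dimension $d-1$ without boundary. We orient $W:=W_0\times \R$ and denote by $\kappa$ the reflection in its last coordinate. Simply connected always includes non-empty and connected. Let $B$ be an oriented manifold of dimension $b$, let $E_0\subset B\times W_0$ be open, and put
$$
E:=E_0\times\R\ \subset\ B\times W.
$$
The projection $\pi:E\to B$ is a submersion. Its fibres $E_y$ are open subsets of $W$. We write $H_c^{4*}$ for $\bigoplus_{k\geq 1}H_c^{4k}$.

\subsection{Fibrewise structures}

\begin{definition}\label{structure}
A structure on $E\to B$ consists of:
\begin{enumerate}
\item a submanifold $E'\subset E\times \R^\infty$, contained locally over $B$ in some $E\times\R^k$, whose projection $f:E'\to E$ makes $\pi f$ a submersion with $d$-dimensional fibres;
\item smooth maps $g_1,g_2:E\to E'$ and smooth homotopies $fg_1\simeq \id_E$ and $g_2f\simeq \id_{E'}$, all over $B$.
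\end{enumerate}
We require a closed set $C\subset E$, called a support, such that $C$ and $f^{-1}(C)$ are proper over $B$ and the structure is trivial off $C$. This means that $f^{-1}(E\smallsetminus C)=(E\smallsetminus C)\times\{0\}$, and that on this set the $g_i$ are inverse to $f$ and the homotopies are constant.
\end{definition}

Structures pull back along smooth maps of the base, and they extend by the trivial structure to larger open sets $E$. For a compact subset $A\subset B$ and a manifold $X$, let $\maS_E(A)(X)$ be the set of germs along $A\times X$ of structures on $E\times X\to B\times X$. Let $\maS^c_E(X)$ be the set of structures on $E\times X\to B\times X$ with support proper over $X$. These are sheaves in the variable $X$, pointed by the trivial structure.

We use two facts about sheaves of sets on the category of smooth manifolds, due to Madsen and Weiss \cite[\S2.4 and Appendix A]{MW}.
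\begin{itemize}
\item A pointed sheaf has a functorial representing space. Relative homotopy classes of maps from a manifold to this space are relative concordance classes of elements of the sheaf.
\item Suppose that a morphism of sheaves lifts concordances with prescribed initial value. Then every pull-back square along it gives a homotopy cartesian square of representing spaces.
\end{itemize}
A sheaf and its representing space will have the same name. Thus $\pi_i\maS_E^c$ is the group of concordance classes of compactly supported structures on $E\times\R^i\to B\times \R^i$.

The fibrewise tangent planes of $E'$ lie in $\R^{l+1}\oplus\R^\infty$. They define a Gauss map to the Grassmannian of $d$-planes, which we include in the stable Grassmannian $BO$. Let $\tau:E\to BO$ be the Gauss map of the trivial structure. We define sheaves $\maN_E(A)$ and $\maN_E^c$ as above, replacing structures by continuous maps to $BO$ which agree with $\tau$ off a closed set proper over the base. Composing $g_1$ with the Gauss map gives morphisms
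$$
\maS_E(A)\longrightarrow \maN_E(A),\qquad \maS_E^c\longrightarrow\maN_E^c .
$$
They commute with restriction in $A$ and with enlargement of $E$. They also commute with $\kappa$, which acts on $E$ and linearly on $\R^{l+1}\oplus\R^\infty$, and which fixes the base points. When $B$ is a point and $E=W$, we write $\maS(W)$ and $\maN(W)$.

For a pointed space $Y$ with an involution $\kappa$ and for $i\geq 2$, we denote by $\pi_i^-Y$ the $(-1)$-eigenspace of $\kappa$ on $\pi_iY\otimes\Q$. Passing to these eigenspaces preserves exact sequences.

An element of $\pi_i\maN_E^c$ is a map $\tau':E\times\R^i\to BO$ equal to $\tau$ off a compact set. It has a difference class $\delta:=L(\tau')-L(\tau)\in H_c^{4*}(E\times\R^i)$. In particular every compactly supported structure has a class $\delta$.

\begin{lemma}\label{delta}
For $i\geq 2$, the class $\delta$ gives an isomorphism
$$
\pi_i^-\maN_E^c=\pi_i\maN_E^c\otimes\Q\ \cong\ H_c^{4*}(E\times \R^i).
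$$
\end{lemma}

\begin{proof}
Subtracting $\tau$ identifies $\pi_i\maN_E^c$ with the compactly supported real $K$-theory of $E\times\R^i$. If $\xi=\tau'-\tau$, then $\delta=L(\tau)(L(\xi)-1)$. Products of compactly supported classes vanish on a manifold with a factor $\R$. Hence each $L_k(\xi)$ is a fixed non-zero multiple of the corresponding component of the Pontryagin character of $\xi$. Since $L(\tau)$ is invertible, $\delta$ is additive and is a rational isomorphism. Finally, $\kappa$ acts by $-1$ on $H_c^*(E_0\times\R\times\R^i)$.
\end{proof}

\subsection{Structures on a single fibre}

Let $\int:H^{4*}_c(W\times\R^i)\to\Q$ be integration of the component of top degree $d+i$. This map is onto if $4$ divides $d+i$, and zero otherwise. The next proposition is a version of the splitting theorem of Burghelea and Lashof \cite{BL}, see also \cite[1.5.2]{WW}. The use of an involution to separate surgery from concordance theory comes from their work. We need the splitting to be natural for inclusions of fibres, so we give the argument.

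\begin{proposition}\label{fibre}
Let $k\geq 4$ and $d\geq 3k+2$. For $3\leq i\leq k$, the map
$$
\delta:\pi_i^-\maS(W)\longrightarrow H^{4*}_c(W\times \R^i)
$$
is injective, and its image is $\Ker\int$.
\end{proposition}

\begin{proof}
Exhaust $W$ by manifolds $M=M_0\times[-R,R]$, where $M_0\subset W_0$ is compact, connected and of codimension zero. Let $S(M)$ and $\widetilde S(M)$ be the smooth structure space and the smooth simple block structure space of $M$ relative to its boundary \cite[\S1.1]{WW}. In Definition \ref{structure}, the embedding in $\R^\infty$ is a contractible choice. So are a right inverse with its homotopy, and a left inverse with its homotopy. Therefore $\pi_i\maS(W)=\varinjlim_M\pi_iS(M)$. There is a $\kappa$-equivariant exact sequence
$$
\pi_iQ(M)\longrightarrow \pi_iS(M)\longrightarrow\pi_i\widetilde S(M)\longrightarrow\pi_{i-1}Q(M),
\qquad Q(M):=\widetilde{\Diff}_\partial(M)/\Diff_\partial(M).
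$$

We first show that $\pi_i^-Q(M)=0$ for $2\leq i\leq k$. Let $\maC$ denote the space of smooth concordances. Hatcher's spectral sequence \cite[\S2]{Hatcher},
$$
E^1_{s,t}=\pi_t\maC(M\times I^s)\ \Longrightarrow\ \pi_{s+t+1}Q(M),
$$
is natural under diffeomorphisms of $M$. By Igusa's theorem \cite{Igusa}, the suspension $\maC(N)\to\maC(N\times[-R,R])$ is $t$-connected when $\dim N\geq\max(2t+7,3t+4)$. Suspension rotates a concordance through a half-disc, so its image is fixed by the reflection of the new interval. Apply this to $N=M_0\times I^s$, of dimension at least $3k+1$. We find that $\kappa$ acts trivially on $E^1_{s,t}$ for $t\leq k-1$. It therefore acts unipotently on $\pi_iQ(M)\otimes\Q$ for $2\leq i\leq k$. Being an involution, it acts trivially.

It follows that $\pi_i^-S(M)\cong\pi_i^-\widetilde S(M)$ for $3\leq i\leq k$. The group $\pi_i\widetilde S(M)$ is the structure set of $M\times D^i$ relative to the boundary, which lies in the surgery exact sequence \cite{Wall}. The direct limit of the groups $\pi_1M$ is trivial, and $L$-groups commute with direct limits. So we obtain an exact sequence
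$$
[W\times\R^{i+1},G/O]_c\to L_{d+i+1}(\Z)\to\varinjlim\pi_i\widetilde S(M)\to [W\times \R^i,G/O]_c\to L_{d+i}(\Z).
$$
The map $G/O\to BO$ is a rational equivalence. Up to sign, it sends the normal invariant of a structure to the difference of the tangent bundles. By Lemma \ref{delta}, we may thus identify the normal invariants rationally with $H_c^{4*}$ by means of $\delta$. By the signature theorem, the two surgery obstruction maps become $\frac18\int$. In particular they are rationally onto. Hence $\delta$ identifies $\varinjlim\pi_i\widetilde S(M)\otimes\Q$ with $\Ker\int$, and on this space $\kappa$ acts by $-1$.
\end{proof}

\section{Surgery along the fibres of a submersion}\label{submersions}

We keep the notation of Section \ref{review} and put $P:=B\times W$. Integration along the fibres,
$$
\pi_!:H_c^*(E\times\R^4)\longrightarrow H_c^{*-d}(B\times\R^4),
$$
is extension by zero to $P\times\R^4$ followed by integration over $W$. Up to sign, it is Poincar\'e dual to the map $\pi_*$ on homology. The purpose of this section is to prove the following theorem.

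\begin{theorem}\label{surgery}
Assume that every fibre of $E\to B$ is simply connected and that $d\geq 3b+17$. Let $\xi\in H_c^{4*}(E\times\R^4)$ satisfy $\pi_!\xi=0$. Then there is an integer $m>0$ such that every integer multiple of $m\xi$ is the class $\delta$ of a compactly supported structure on $E\times\R^4\to B\times\R^4$.
\end{theorem}

The homology of the fibres is allowed to vary and to be infinitely generated. The factor $\R^4$ only ensures that all the homotopy groups below are abelian.

\subsection{The product case}

\begin{lemma}\label{product}
If $d\geq 3b+17$, the image of $\delta:\pi_4^-\maS_P^c\to H_c^{4*}(P\times\R^4)$ is $\Ker\pi_!$.
\end{lemma}

\begin{proof}
A structure on $P\times X\to B\times X$ is an element of $\maS(W)(B\times X)$. So $\pi_4\maS_P^c=[B,\Omega^4\maS(W)]_c$, and likewise for $\maN$. For any pointed space $Y$ there is an isomorphism
$$
[B,\Omega^4Y]_c\otimes\Q\ \cong\ \bigoplus_{a=0}^b H^a_c(B)\otimes\pi_{a+4}Y,
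$$
natural in $Y$. It sends a map to its effect on homology modulo decomposables; by the Milnor--Moore theorem \cite{MM}, these indecomposables are the rational homotopy groups of $\Omega^4Y$. For $Y=\maN(W)$ it is the K\"unneth decomposition of $H_c^{4*}(P\times\R^4)$, since $\delta$ is additive. Proposition \ref{fibre}, with $k=b+5$, shows that the image in question is $\bigoplus_aH_c^a(B)\otimes\Ker\int$. This is $\Ker\pi_!$.
\end{proof}

\subsection{From the fibres to the base}

For a compact $A\subset B$, let $\Phi_E(A)$ be the homotopy fibre of $\maS_E(A)\to\maN_E(A)$. Let $\Theta(A)$ be the homotopy fibre of $\Phi_E(A)\to\Phi_P(A)$. Define $\Phi_E^c$ and $\Theta^c$ in the same way. The obstruction to realizing a class $\xi$ lies in a homotopy group of $\Phi_E^c$, and $\Theta^c$ measures what is lost in passing from $E$ to $P$. We assume the hypotheses of Theorem \ref{surgery} in this subsection.

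\begin{lemma}\label{MV}
For compact subsets $A,A'\subset B$ and $i\geq2$, there is an exact sequence
$$
\pi_{i+1}^-\Theta(A\cap A')\longrightarrow\pi_i^-\Theta(A\cup A')\longrightarrow\pi_i^-\Theta(A)\oplus\pi_i^-\Theta(A').
$$
Moreover, $\pi_i^-\Theta^c$ is the direct limit of the groups $\pi_i^-$ of the homotopy fibres of $\Theta(A)\to\Theta(\partial A)$, where $A$ runs over an exhaustion of $B$ by compact submanifolds of codimension zero.
\end{lemma}

\begin{proof}
For $A''\subset A$, the restriction $\maS_E(A)\to\maS_E(A'')$ lifts concordances. Indeed, take $s\in\maS_E(A)(X)$ and a concordance starting at its restriction. Represent the concordance over a neighbourhood $O$ of $A''\times X$. Choose a function $\chi$ with values in $[0,1]$, supported in $O$ and equal to $1$ near $A''\times X$. Over a point $(y,x)$, run the concordance only up to time $\chi(y,x)$, keeping it stationary near both ends. The result extends by the constant concordance of $s$, and is the required lift.

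Germs glue, so $\maS_E(A\cup A')$ is the fibre product of $\maS_E(A)$ and $\maS_E(A')$ over $\maS_E(A\cap A')$. The corresponding square of spaces is therefore homotopy cartesian. For the same reason, the structures supported over the interior of a codimension zero submanifold $A$ form the homotopy fibre of $\maS_E(A)\to\maS_E(\partial A)$. Every compactly supported structure or concordance lies over some such $A$. These statements also hold for $\maN_E$, $\maS_P$ and $\maN_P$, and they pass to homotopy fibres.
\end{proof}

\begin{lemma}\label{stalk}
For $y\in B$ and $3\leq i\leq b+3$, we have $\pi_i^-\Theta(\{y\})=0$.
\end{lemma}

\begin{proof}
A compact subset of $E_y$ is contained in $E_{y'}$ for all $y'$ near $y$, because $E$ is open. A compact family of structures on $E_y$ therefore extends constantly to the nearby fibres. Conversely, contracting a small ball to its centre $y$ deforms any compact family of germs to such a constant extension. Hence $\maS_E(\{y\})\to\maS(E_y)$ is a weak equivalence. The same is true for $\maN$.

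Both $E_y$ and $W$ are products of a simply connected manifold with $\R$. Apply Proposition \ref{fibre} to each of them, with $k=b+5$. For $3\leq i\leq b+4$ we get
$$
\pi_i^-\Phi_E(\{y\})\cong H_c^{4*}(E_y\times\R^{i+1})/\Ker{\textstyle\int},\qquad
\pi_i^-\Phi_P(\{y\})\cong H_c^{4*}(W\times\R^{i+1})/\Ker{\textstyle\int}.
$$
The map between these groups is induced by extension by zero, which preserves integrals. It is thus an isomorphism in this range, and the lemma follows.
\end{proof}

\begin{proposition}\label{injective}
The map $\pi_3^-\Phi_E^c\to\pi_3^-\Phi_P^c$ is injective.
\end{proposition}

\begin{proof}
We claim that if $A\subset B$ is a compact polyhedron of dimension $a$, then
$$
\pi_i^-\Theta(A)=0\quad\text{for }3\leq i\leq b+3-a .
$$
We argue by induction on $a$, the case $a=0$ being Lemma \ref{stalk}. Let $u\in\pi_i^-\Theta(A)$. By Lemma \ref{stalk}, $u$ vanishes at each point of $A$. Since our sheaves consist of germs, it vanishes on a neighbourhood of each point. After subdividing $A$, we may assume that $u$ vanishes on every closed simplex. Now build $A$ by adding one simplex at a time, in order of increasing dimension. Each simplex meets the previous ones in a polyhedron of dimension less than $a$, on which $\pi_{i+1}^-\Theta$ vanishes by induction. Lemma \ref{MV} shows at each step that $u$ vanishes on the union. This proves the claim.

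For a compact submanifold $A$ of codimension zero, the claim gives $\pi_3^-\Theta(A)=0$ and $\pi_4^-\Theta(\partial A)=0$. The second part of Lemma \ref{MV} then gives $\pi_3^-\Theta^c=0$, which implies the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surgery}]
By Lemma \ref{delta}, we may regard $\xi$ as an element of $\pi_4^-\maN_E^c$. Consider the commutative diagram with exact rows
$$
\begin{array}{ccccc}
\pi_4^-\maS_E^c&\longrightarrow&\pi_4^-\maN_E^c&\stackrel{\partial}{\longrightarrow}&\pi_3^-\Phi_E^c\\
\downarrow&&\downarrow&&\downarrow\\
\pi_4^-\maS_P^c&\longrightarrow&\pi_4^-\maN_P^c&\stackrel{\partial}{\longrightarrow}&\pi_3^-\Phi_P^c.
\end{array}
$$
By Lemma \ref{product}, the image of $\xi$ in the lower row comes from $\pi_4^-\maS_P^c$. Proposition \ref{injective} then gives $\partial\xi=0$. So a positive multiple $m\xi$ lies in the image of the homomorphism $\delta$ on the integral group $\pi_4\maS_E^c$. This image is a subgroup, which completes the proof.
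\end{proof}

\section{Leafwise homotopy equivalences and $L$-classes}\label{foliations}

We now prove Theorem \ref{main}. As in \cite{BR}, a leafwise homotopy equivalence is a smooth map sending leaves to leaves which has an inverse of the same kind, up to smooth homotopies that move every point within its leaf.

Fix a complete transversal $T$, and let $\Gamma=\maG_T^T$ be the restriction of the monodromy groupoid to $T$. This is an \'etale groupoid, possibly non-Hausdorff, and $B\Gamma\simeq B\maG$. It preserves an orientation of $T$. We denote the source and range maps by $s$ and $r$.

\subsection{The monodromy covers over a null-bordism}

Recall from \cite{Haefliger70,Haefliger71} that $B\Gamma$ classifies $\Gamma$-structures up to concordance. A $\Gamma$-structure on a space is given by an open cover $(U_\alpha)$, maps $\varphi_\alpha:U_\alpha\to T$, and a cocycle $\gamma_{\alpha\beta}:U_\alpha\cap U_\beta\to\Gamma$ of arrows from $\varphi_\beta$ to $\varphi_\alpha$. The map $h$ classifies the $\Gamma$-structure on $V$ defined by the foliation charts.

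Let $z\in H_j(V)$ with $h_*z=0$. Then $z$ is the boundary of a class in $H_{j+1}(B\Gamma,V)$. By Thom's theorem, after multiplying $z$ by a positive integer, we can find:
\begin{itemize}
\item a compact oriented $(j+1)$-manifold $Y$ with boundary $Z$;
\item a map $u_0:Z\to V$ with $(u_0)_*[Z]=z$;
\item a $\Gamma$-structure on $Y$ whose restriction to $Z$ is induced by $u_0$.
\end{itemize}
Attach an open collar to $Y$, and let $B$ be Haefliger's foliated microbundle of this structure \cite{Haefliger70}. It is obtained by gluing small neighbourhoods of the graphs of the $\varphi_\alpha$ in $U_\alpha\times T$, by means of the local diffeomorphisms of $T$ defined by the $\gamma_{\alpha\beta}$. Thus $B$ is an oriented manifold of dimension
$$
b=j+q+1 .
$$
It contains $Y$ as a topological subspace, and the $\Gamma$-structure extends to $B$ in such a way that the maps $\varphi_\alpha$ become smooth submersions. These submersions define a foliation $\maF_B$ of codimension $q$. Note that $[Z]=0$ in $H_j(B)$.

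Using the $\Gamma$-structure of $B$, we glue the spaces
$$
\{(y,\gamma)\in U_\alpha\times\maG\ ;\ s(\gamma)=\varphi_\alpha(y)\}
$$
by $(y,\gamma)\mapsto (y,\gamma\gamma_{\alpha\beta}(y))$. This gives a possibly non-Hausdorff manifold $\hE$, with a submersion $\hE\to B$ and a map $r:\hE\to V$ given by $r(y,\gamma)=r(\gamma)$. It has the following properties.
\begin{enumerate}
\item Each fibre $\hE_y$ is the universal cover of a leaf.
\item If $t$ is a local submersion defining $\maF$, then $t\circ r$ is locally the composite of $\hE\to B$ with a submersion defining $\maF_B$.
\item There is a continuous section $\sigma_0$ of $\hE$ over $Z$ with $r\sigma_0=u_0$.
\end{enumerate}
The submersion in (2) is $\varphi_\alpha$ followed by the holonomy of $\gamma$. The section in (3) assigns to $y$ the path in a plaque from $\varphi_\alpha(y)$ to $u_0(y)$.

\subsection{A Hausdorff model}

We cannot do surgery on $\hE$ itself. The following proposition replaces it by an open subset of a product, and keeps the three properties above.

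\begin{proposition}\label{model}
There are an open subset $E_1\subset B\times\R^7$ with simply connected fibres over $B$, a continuous map $g:E_1\to\hE$ over $B$, and a continuous section $\sigma$ of $E_1$ over $Z$ with $g\sigma=\sigma_0$.
\end{proposition}

Its proof uses an extension lemma, in which the total space need not be Hausdorff.

\begin{lemma}\label{extension}
Let $X$ be a locally compact metrizable space. Let $F\to X$ be a map such that $F$ is covered by open sets isomorphic over $X$ to $U\times\R^p$, with $U\subset X$ open. Then any continuous section over a compact subset $D\subset X$ extends to a neighbourhood of $D$.
\end{lemma}

\begin{proof}
Write $D$ as a finite union of compact sets $D_k$, each mapped by the section $\sigma$ into a chart $O_k=U_k\times\R^p$. Suppose that $\sigma'$ is a section over a compact neighbourhood $N$ of $D_1\cup\dots\cup D_{k-1}$ which agrees with $\sigma$ on $N\cap D$. After shrinking $N$, we can choose a compact neighbourhood $N_k\subset U_k$ of $D_k$ such that $\sigma(D\cap N_k)$ and $\sigma'(N\cap N_k)$ lie in $O_k$. By Tietze's theorem in $O_k$, these two partial sections have a common extension to $N_k$. It glues with $\sigma'$, and we conclude by induction on $k$.
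\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
We first construct a countable simplicial complex $K$. To each closed simplex $e$ we attach an open set $U_e\subset B$ and a map $g_e:U_e\times e\to\hE$ over $B$. For a face $e'\subset e$, we require that $U_e\subset U_{e'}$ and that $g_e$ and $g_{e'}$ agree on $U_e\times e'$. Then, for every $y\in B$,
$$
K_y:=\bigcup_{y\in U_e}e
$$
is a subcomplex. We shall arrange that every $K_y$ is simply connected.

As initial vertices, take countably many local sections of $\hE$ whose domains cover $B$. By Lemma \ref{extension}, we may include a vertex $v_0$ which extends $\sigma_0$ to a neighbourhood of $Z$.

Let $v\neq v'$ be initial vertices and let $y\in U_v\cap U_{v'}$. The two sections can be joined by a path in $\hE_y$. By Lemma \ref{extension}, applied over $B\times[0,1]$, this path extends to a family of paths between the two sections over a neighbourhood of $y$. Countably many such neighbourhoods cover $U_v\cap U_{v'}$. For each of them, attach an arc from $v$ to $v'$, subdivided at its midpoint. The new simplices carry the chosen neighbourhood and the chosen family of paths.

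Next, consider an embedded cycle in the resulting graph, and a point $y$ in the intersection of the open sets of its edges. The corresponding loop bounds a disc in $\hE_y$. As before, the disc extends over a neighbourhood of $y$. Cover the intersection by countably many such neighbourhoods, and attach a cone on the cycle for each of them. Do this for all embedded cycles. In $K_y$, any two initial vertices are now joined by an arc, and every embedded cycle of the graph is coned off. So $K_y$ is simply connected.

To make $K$ locally finite, write it as an increasing union of finite subcomplexes $K^{(i)}$, with $v_0\in K^{(0)}$. Replace $K$ by a triangulation of the telescope $\bigcup_iK^{(i)}\times[i,i+1]$, and pull back the open sets and the maps by the projection. This does not change the homotopy type of any $K_y$. The new complex is countable, locally finite and of dimension at most $3$. After subdivision, we may therefore regard it as a subcomplex of a triangulation of $\R^7$.

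For a subcomplex $K'\subset K$, let $N(K')$ be its open star in the second barycentric subdivision of $\R^7$. It deformation retracts onto $K'$, and it is the union of the sets $N(e)$ for $e\subset K'$. There is a continuous map $\rho:N(K)\to K$ with $\rho(N(e))\subset e$ for every $e$. To obtain it, first retract onto $K$ by discarding the barycentric coordinates of the vertices outside $K$. A vertex of the second subdivision of $K$ is a flag of simplices. Now apply the simplicial map which sends each flag to the barycentre of its smallest member.

Finally, set
$$
E_1:=\bigcup_eU_e\times N(e),\qquad g(y,w):=g_e(y,\rho(w))\ \text{ on }U_e\times N(e).
$$
The map $g$ is well defined, because $w\in N(e)\cap N(e')$ implies $\rho(w)\in e\cap e'$. The fibre of $E_1$ over $y$ is $N(K_y)$, which is simply connected. The section $\sigma(y)=(y,v_0)$ has the required property.
\end{proof}

\subsection{Proof of the realization theorem}

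Assume now that $j\equiv n\pmod4$ and $p\geq 4j+3q+40$. Put $d:=n-b-4$. We have
$$
\dim E_1=b+7,\qquad p\geq 2\dim E_1+1,\qquad d\geq 3b+32 .
$$
We proceed in four steps.

\medskip
{\em Step 1: placing $E_1$ in $V$.}
Let $u:=r\circ g:E_1\to V$. By property (2) of $\hE$, it satisfies the following condition:
\begin{equation}\label{transverse}
\parbox{0.8\textwidth}{its transverse coordinates in any chart of $\maF$ are locally pulled back from a submersion defining $\maF_B$.}
\end{equation}
This condition is preserved if we modify $u$ in a foliation chart by changing only its $p$ leaf coordinates. Since $p\geq 2\dim E_1+1$, Whitney's chart-by-chart argument applies using these coordinates alone. It deforms $u$ to a smooth injective immersion which satisfies \eqref{transverse}. We still call it $u$, and $u\sigma$ is homotopic to $u_0$.

By \eqref{transverse}, $u$ is transverse to $\maF$. Its normal bundle $\nu$ can therefore be realized as a subbundle of $u^*T\maF$. The rank of $\nu$ is $d-3\geq\dim E_1+5$, so $\nu=\eta\oplus\R\oplus\R^4$ for an oriented bundle $\eta$ of rank $d-8$. Let $E_0$ be the total space of $\eta$, and put $E:=E_0\times\R$. Then $\pi:E\to B$ is a submersion with simply connected fibres of dimension $d$, and the total space of $\nu$ is $E\times\R^4$.

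\medskip
{\em Step 2: embedding $E$ in a product.}
Let $G$ be a finite simply connected polyhedron of dimension at most $b+7$, homotopy equivalent to the $(b+7)$-skeleton of $BSO$. Take an open regular neighbourhood of $G$ in $\R^{2b+15}$. On it, the universal stable bundle is represented by a vector bundle of rank $d-8-(2b+15)$, because this number is at least $b+7$. Let $W_1$ be the total space of that bundle. It is a simply connected manifold of dimension $d-8$, and its stable tangent bundle is the universal one.

The classifying map of $\eta$ factors through $G$ up to homotopy. So there is a smooth map $c:E_1\to W_1$ such that $c^*TW_1$ is stably isomorphic to $\eta$. The two bundles are in fact isomorphic, since their rank exceeds $\dim E_1$. A fibrewise tubular neighbourhood of the graph of $c$ gives an open embedding
$$
E_0\ \subset\ E_1\times W_1\ \subset\ B\times W_0,\qquad W_0:=\R^7\times W_1,
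$$
over $B$. Thus Theorem \ref{surgery} applies to $E$.

\medskip
{\em Step 3: the surgery.}
Orient $E\times\R^4$ by means of the orientation of $V$. Let $\zeta:=\sigma_*[Z]\in H_j(E\times\R^4)$, and let $\zeta^\vee\in H_c^{n-j}(E\times\R^4)$ be its Poincar\'e dual. Since $4$ divides $n-j$, the class
$$
\xi:=\zeta^\vee\cup\pi^*L(B)^{-1}
$$
lies in $H_c^{4*}(E\times\R^4)$. We have $\pi_*\zeta=[Z]=0$ in $H_j(B)$. Hence $\pi_!\zeta^\vee=0$, and $\pi_!\xi=0$ by the projection formula.

Let $m$ be given by Theorem \ref{surgery}. For $k\in\Z$, choose a compactly supported structure $f:E'\to E\times\R^4$ with $\delta=km\,\xi$. The tangent bundle of $E'$ is the sum of its fibrewise tangent bundle and the pull-back of $T(B\times\R^4)$. The compactly supported difference of the total $L$-classes is therefore
\begin{equation}\label{difference}
g_1^*L(E')-L(E\times\R^4)=\delta\cup\pi^*L(B)=km\,\zeta^\vee .
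\end{equation}

\medskip
{\em Step 4: transplanting the structure to $V$.}
Choose a relatively compact open set $O\subset E_1$ containing $\sigma(Z)$. We take it so large that $\nu|_O$ contains a compact support of the structure, together with its images under the maps and homotopies of Definition \ref{structure}. The structure then restricts to $\nu|_O$. Enlarging $O$ again, we may assume that \eqref{difference} holds in $H_c^*(\nu|_O)$.

Let $\exp$ be the exponential map of a leafwise metric on $V$. Since $u$ is an injective immersion and $\overline O$ is compact, the map
$$
\iota:\nu|_O\longrightarrow V,\qquad \iota(x,w)=\exp_{u(x)}\frac{\varepsilon w}{\sqrt{1+|w|^2}},
$$
is an open embedding for small $\varepsilon>0$. The point $\iota(x,w)$ is reached from $u(x)$ along a leaf, so $\iota$ also satisfies \eqref{transverse}. In other words, $\iota^*\maF$ is the pull-back of $\maF_B$.

Define $V_k$ by replacing the open set $\iota(\nu|_O)$ of $V$ with $f^{-1}(\nu|_O)$. This is a closed smooth manifold, because the structure is trivial off a compact set. The maps $f,g_1,g_2$ and the two homotopies extend by the identity. We call $f_k:V_k\to V$ the extension of $f$.

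The projection $E'\to B$ is a submersion, so $f_k$ is transverse to $\maF$. Hence $\maF_k:=f_k^*\maF$ is a smooth foliation of $V_k$, and on the new piece it is the pull-back of $\maF_B$. There all the maps and homotopies are over $B$. The maps therefore send leaves to leaves, and the homotopies move each point within its leaf. Thus $f_k$ has both a right and a left leafwise homotopy inverse, and is a leafwise homotopy equivalence. We orient $V_k$ so that $f_k$ has degree one, and we orient $\maF_k$ by means of the pulled back transverse orientation.

Since $g_1$ is a homotopy inverse of $f_k$, equation \eqref{difference} gives
$$
\Delta(f_k)=\big(g_1^*L(V_k)-L(V)\big)\cap[V]=km\,\iota_*\zeta=km\,(u_0)_*[Z]=km\,z .
$$
We absorb into $m$ the multiple of $z$ taken when $Y$ was chosen. This completes the proof of Theorem \ref{main}. \qed

\subsection{Consequences for higher signatures}

\begin{proof}[Proof of Corollary \ref{converse}]
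Suppose that $x\notin h^*H^j(B\maG)$. Over $\Q$, the image of $h^*$ is the annihilator of $\Ker h_*$. So there is $z\in\Ker h_*$ with $\langle x,z\rangle\neq 0$. Choose $N\geq 0$ with $p+4N\geq 4j+3q+40$, taking $N=0$ if possible. Since $\C P^{2N}$ is simply connected, the foliation of $V\times\C P^{2N}$ has the same groupoid $\Gamma$ as $\maF$. Its classifying map is the projection to $V$ followed by $h$. Theorem \ref{main}, applied to $z\times[\mathrm{pt}]$, gives an oriented leafwise homotopy equivalence $f:V'\to V\times\C P^{2N}$ with
$$
\Sign_{f^*(x\times1)}(V')-\Sign_{x\times 1}(V\times\C P^{2N})=m\langle x,z\rangle\neq 0 .
$$
The signature of $\C P^{2N}$ is $1$, so the second term on the left is $\Sign_x(V)$. Hence $\Sign_x$ is not invariant for this $N$.
\end{proof}

\begin{corollary}\label{iff}
Assume that the Baum--Connes assembly map of the monodromy groupoid is rationally injective, and let $j\equiv n\pmod 4$.
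\begin{enumerate}
\item For $x\in H^j(V)$, the number $\Sign_x$ is stably invariant if and only if $x\in h^*H^j(B\maG)$.
\item If $p\geq 4j+3q+40$, a class $z\in H_j(V)$ has a non-zero multiple of the form $\Delta(f)$ if and only if $h_*z=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The hypothesis is Morita invariant, so it also holds for every $V\times\C P^{2N}$. Together with the homotopy invariance of the signature class \cite{KM,HS,BR}, it implies $h_*\Delta(f)=0$ for all these foliations \cite{BC}. The converse implications are Corollary \ref{converse} and Theorem \ref{main}.
\end{proof}

By Tu's theorem \cite{Tu}, the hypothesis holds for instance when the monodromy groupoid is Hausdorff, torsion-free and amenable.

The realization theorem also produces leafwise homotopy types with infinitely many members.

\begin{corollary}
Let $j\equiv n\pmod4$ and $p\geq 4j+3q+40$. Assume that $h_*$ is not injective on $H_j(V)$, and that the component of $L(V)$ of degree $n-j$ vanishes. Then infinitely many pairwise non-homeomorphic closed manifolds carry smooth foliations which are leafwise homotopy equivalent to $(V,\maF)$.
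\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to a non-zero $z\in\Ker h_*$. Under $f_k$, the degree $j$ component of $L(V_k)\cap[V_k]$ corresponds to $km\,z$. For $k\geq 1$ these classes have pairwise different divisibilities with respect to the lattice of integral classes. We conclude by the topological invariance of the rational Pontryagin classes \cite{Novikov}.
\end{proof}

\begin{remark}\label{S2}
Theorem \ref{main} is false without a hypothesis on the dimensions. Let $M$ be a closed oriented $4$-manifold, and foliate $V=M\times S^2$ by the spheres. Then $B\maG\simeq M$, and $z=[S^2]$ lies in $\Ker h_*$, with $j=2$ and $n=6$. By Reeb stability, any leafwise homotopy equivalent foliation is an $S^2$-bundle $\pi:V'\to M$. Let $x\in H^2(V')$ be the pull-back of the generator of $H^2(S^2)$. The vertical Euler class has the form $e=2x+\pi^*a$. As for every oriented $S^2$-bundle, its square is pulled back from the base. Since $e^2=4x\cup\pi^*a+\pi^*a^2$, this forces $a=0$ and $e^2=0$. Hence $L(V')=\pi^*L(M)$, and $\Delta(f)=0$ for every $f$.
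\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} O. Attie and S. Cappell, {\em Surgery on foliations}, arXiv:2207.07950.

\bibitem{BC} P. Baum and A. Connes, {\em Leafwise homotopy equivalence and rational Pontrjagin classes}, Foliations (Tokyo, 1983), Adv. Stud. Pure Math. 5 (1985), 1--14.

\bibitem{BR} M.-T. Benameur and I. Roy, {\em Leafwise homotopies and Hilbert-Poincar\'e complexes I. Regular HP-complexes and leafwise pull-back maps}, arXiv preprint, 2011.

\bibitem{BL} D. Burghelea and R. Lashof, {\em Geometric transfer and the homotopy type of the automorphism groups of a manifold}, Trans. Amer. Math. Soc. 269 (1982), 1--38.

\bibitem{Davis} J. F. Davis, {\em Manifold aspects of the Novikov conjecture}, Surveys on surgery theory, Vol. 1, Ann. of Math. Stud. 145 (2000), 195--224.

\bibitem{Frenck} G. Frenck, {\em Characteristic numbers of manifold bundles over spheres and positive curvature via block bundles}, with an appendix written with J. Reinhold, arXiv:2109.10306.

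\bibitem{Haefliger70} A. Haefliger, {\em Feuilletages sur les vari\'et\'es ouvertes}, Topology 9 (1970), 183--194.

\bibitem{Haefliger71} A. Haefliger, {\em Homotopy and integrability}, Manifolds -- Amsterdam 1970, Lecture Notes in Math. 197 (1971), 133--163.

\bibitem{Hatcher} A. Hatcher, {\em Concordance spaces, higher simple-homotopy theory, and applications}, Proc. Sympos. Pure Math. 32, Part 1 (1978), 3--21.

\bibitem{HS} M. Hilsum and G. Skandalis, {\em Invariance par homotopie de la signature \`a coefficients dans un fibr\'e presque plat}, J. Reine Angew. Math. 423 (1992), 73--99.

\bibitem{Igusa} K. Igusa, {\em The stability theorem for smooth pseudoisotopies}, $K$-Theory 2 (1988), 1--355.

\bibitem{Kahn} P. J. Kahn, {\em Characteristic numbers and oriented homotopy type}, Topology 3 (1965), 81--95.

\bibitem{KM} J. Kaminker and J. G. Miller, {\em Homotopy invariance of the analytic index of signature operators over $C^*$-algebras}, J. Operator Theory 14 (1985), 113--127.

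\bibitem{KKRW} M. Krannich, A. Kupers and O. Randal-Williams, {\em An $\mathbb{H}P^2$-bundle over $S^4$ with nontrivial $\hat A$-genus}, C. R. Math. Acad. Sci. Paris 359 (2021), 149--154.

\bibitem{MW} I. Madsen and M. Weiss, {\em The stable moduli space of Riemann surfaces: Mumford's conjecture}, Ann. of Math. 165 (2007), 843--941.

\bibitem{MM} J. Milnor and J. Moore, {\em On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{Novikov} S. P. Novikov, {\em Topological invariance of rational Pontrjagin classes}, Dokl. Akad. Nauk SSSR 163 (1965), 298--300.

\bibitem{Tu} J.-L. Tu, {\em La conjecture de Baum-Connes pour les feuilletages moyennables}, $K$-Theory 17 (1999), 215--264.

\bibitem{Wall} C. T. C. Wall, {\em Surgery on compact manifolds}, second edition, Math. Surveys Monogr. 69, Amer. Math. Soc., 1999.

\bibitem{WW} M. Weiss and B. Williams, {\em Automorphisms of manifolds}, Surveys on surgery theory, Vol. 2, Ann. of Math. Stud. 149 (2001), 165--220.

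\end{thebibliography}

\end{document}
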